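# Frattini-injective extensions of pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snopce and Tanushevski determined when a direct product of pro-$p$ groups is Frattini-resistant. We extend their theorem from direct products to extensions with finitely generated kernel, and from Frattini-resistance to the weaker property of Frattini-injectivity. Let $N$ be a finitely generated non-abelian normal subgroup of infinite index in a Frattini-injective group $G$. Then $N$ is absolutely torsion-free. If $G/N$ is not virtually procyclic, then $G$ is virtually the direct product of $N$ and a central subgroup. The condition on $G/N$ is unnecessary for 1-smooth groups and for Frattini-resistant pro-$2$ groups. For odd $p$ it cannot be dropped in general, and our examples include a Frattini-injective group that is not Frattini-resistant.

## 1. Introduction

Throughout, groups are pro-$p$, subgroups are closed, maps are continuous, and "f.g." means topologically finitely generated. We write $[x,y]=xyx^{-1}y^{-1}$, $H'=[H,H]$, and $d(H)$ for the minimal number of generators of $H$. A group $G$ is called:

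- *Frattini-injective* (FI) if $\Phi(H)=\Phi(K)$ implies $H=K$ for all f.g. subgroups $H,K$;
- *Frattini-resistant* (FR) if $\Phi(H)\le\Phi(K)$ implies $H\le K$ for all f.g. subgroups $H,K$;
- *commutator-resistant* (CR) if no f.g. subgroup $H$ has a direct factor $\mathbb Z/p$ in $H^{ab}$; equivalently, every homomorphism $H\to\mathbb Z/p$ lifts to $\mathbb Z/p^2$;
- *absolutely torsion-free* (ATF) if $H^{ab}$ is torsion-free for every subgroup $H$.

*Strongly* FI or FR means that the condition holds for all subgroups.

An *orientation* is a homomorphism $\theta\colon G\to1+p\mathbb Z_p$, with image in $1+4\mathbb Z_2$ if $p=2$. A subgroup $H$ is *Kummerian* if every homomorphism $H\to\mathbb F_p$ lifts, for every $n$, to a 1-cocycle $H\to\mathbb Z/p^n(\theta)$. The pair $(G,\theta)$ is *1-smooth* if all subgroups are Kummerian. For trivial $\theta$, a subgroup $H$ is Kummerian exactly when $H^{ab}$ is torsion-free. *Locally* ATF or 1-smooth means that the condition holds for f.g. subgroups. One has
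$$\text{locally ATF}\ \Rightarrow\ \text{CR}\ \Rightarrow\ \text{FR}\ \Rightarrow\ \text{FI}.$$
The maximal pro-$p$ Galois group of a field containing a primitive $p$th root of unity (and $\sqrt{-1}$ if $p=2$) is 1-smooth.

### Previous results

Snopce and Tanushevski [ST2] proved that a direct product of two non-trivial groups is FR (respectively strongly FR) if and only if one factor is torsion-free abelian and the other is locally ATF (respectively ATF). This generalizes results of Würfel [W] for ATF groups and of Koenigsmann [K] for maximal pro-$p$ Galois groups. It is the strongest theorem on Frattini-resistant products known to me.

Quadrelli [Q2] has since classified the FR oriented right-angled Artin groups. *Abelian* normal subgroups were described in [EK] for Galois groups, in [Q1] for 1-smooth groups, and in [ST1] for FI groups. Palaisti [P] showed that, in a 1-smooth Poincaré duality group of dimension three, one canonical normal subgroup is either trivial or not f.g. The examples in [ST1, Theorem 1.5] of FI groups that are not FR all have $p=2$.

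### New results

In the main theorem no product decomposition, and not even a splitting, is assumed.

**Theorem 1.** *Let $G$ be Frattini-injective, and let $N$ be a f.g. normal subgroup of infinite index.*

1. *$N$ is absolutely torsion-free.*
2. *If $N$ is non-abelian, then $C_G(N)$ is abelian, and the following are equivalent:*
   - *(a) $G$ has an open subgroup $N\times A$, with $A$ torsion-free and central in $G$;*
   - *(b) $G$ has a non-trivial abelian normal subgroup;*
   - *(c) $G$ has an open commutator-resistant subgroup.*
3. *If $N$ is non-abelian and $G/N$ is not virtually procyclic, then (a)–(c) hold.*

For three kinds of split extension we obtain exact criteria. The first contains the main theorem of [ST2].

**Theorem 2.**

1. *Let $G_1,G_2\ne1$. Then $G_1\times G_2$ is FI $\iff$ it is FR $\iff$ one factor is torsion-free abelian and the other is locally ATF. The same holds with "strongly FI", "strongly FR" and "ATF".*
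2. *Let $H$ act on a torsion-free abelian group $A\neq1$ by scalars, through an orientation $\theta$. Then $A\rtimes H$ is FI $\iff$ it is FR $\iff$ $(H,\theta)$ is locally 1-smooth. The same holds with "strongly FI", "strongly FR" and "1-smooth".*
3. *Let $G=N\rtimes Q$, where $N$ is f.g. and non-abelian, and $Q\ne1$ acts trivially on $N/\Phi(N)$. If $Q$ is not procyclic, then $G$ is FI if and only if $N$ is ATF and $G=N\times A$ for a torsion-free abelian subgroup $A$. If $Q$ is procyclic, the same holds with CR in place of FI.*

**Corollary 3.** *Suppose that $G$ admits a 1-smooth orientation, or that $p=2$ and $G$ is FR. Then every f.g. non-abelian normal subgroup $N$ is a direct factor of an open subgroup $N\times A$ with $A$ central. In particular, $G$ has finite image in $\operatorname{Out}(N)$.*

**Theorem 4.** *Let $p$ be odd. Let $G=F\rtimes\mathbb Z_p$, where $F$ is free of finite rank and $\mathbb Z_p$ acts unipotently on $F^{ab}$. Then $G$ is FI. One such group, with $F$ of rank two, is not FR and has infinite image in $\operatorname{Out}(F)$.*

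Thus, for odd $p$, the hypothesis on $G/N$ in Theorem 1(3) is necessary. Moreover, FI is strictly weaker than FR for every prime. I do not know whether Corollary 3 holds for all FR groups when $p$ is odd. By Theorem 1, only virtually procyclic quotients $G/N$ remain in question.

The use of fibre products in §3 comes from [ST2]. The main new ingredient is a rigidity theorem for groups $N\rtimes\mathbb Z_p$, proved in §§5–6. It was suggested by the theory of rigid elements in fields, due to Ware, Arason–Elman–Jacob and others (see [EK] and [E, §14]). For Galois groups, that theory produces abelian normal subgroups from valuations. Our argument uses only group theory.

## 2. Quoted results

**(F1)** CR groups are FR, and 1-smooth groups are strongly FR [ST1, Proposition 4.10, Theorem 1.11]. It suffices to check 1-smoothness on open subgroups [QW, Corollary 3.2]. Hence f.g. subgroups of a locally 1-smooth group are 1-smooth, and such a group is FR. For $p=2$, FR implies CR [ST2, Theorem 2.2].

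**(F2)** An FI group is torsion-free. If $x^{p^i}$ and $y^{p^j}$ commute in it, then so do $x$ and $y$ [ST1, §2, Corollary 2.3].

**(F3)** A solvable or $p$-adic analytic FI group is either free abelian or of the form $B\rtimes\mathbb Z_p$, with $B$ free abelian and $\mathbb Z_p$ acting through a non-trivial orientation [ST1, Theorems 1.2, 1.3]. In particular, it is abelian if its abelianization is torsion-free.

**(F4)** In an FI group, every subgroup of an abelian normal subgroup $B$ is normal [ST1, Theorem 1.4]. Together with (F3), this shows that the group acts on $B$ by scalars, through an orientation.

We also use that a f.g. group $C$ with $C'\le C^{p^2}$ is powerful, and therefore $p$-adic analytic [DDMS].

## 3. Obstructions to Frattini-injectivity

**Lemma 3.1.** *Let $K\le G$ and $w\in G$ satisfy $w^p\in\Phi(K)$ and $[w,K]\subseteq\Phi(K)$. If $G$ is FI and $K$ is f.g., or if $G$ is strongly FI, then $w\in K$.*

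*Proof.* The element $w$ normalizes $K$, and $\langle K,w\rangle/\Phi(K)$ is elementary abelian. So $\Phi(\langle K,w\rangle)=\Phi(K)$. ∎

**Proposition 3.2.** *Let $G$ be FI, and let $\langle a\rangle\ne1$ be a normal subgroup on which $G$ acts through $\theta$. Then every f.g. subgroup $H$ with $a\notin H$ is Kummerian. If $G$ is strongly FI, then $H$ need not be f.g.*

*Proof.* For $w\in\langle a\rangle$ we have $[w,G]\subseteq\langle w^p\rangle$. So Lemma 3.1 gives, for f.g. $K$ (for all $K$ in the strong case),
$$w\in\langle a\rangle\setminus K\quad\Longrightarrow\quad w^p\notin\Phi(K).\tag{3.1}$$

If $H\cap\langle a\rangle=1$, put $L=\langle a\rangle\rtimes H$ and $b=a$. Otherwise put $L=H$ and let $b$ generate $H\cap\langle a\rangle$. In both cases $b\notin\Phi(L)$; in the second case this follows from (3.1). Since $H$ is a retract of $L$, it suffices to prove that $L$ is Kummerian. The homomorphisms $\chi\colon L\to\mathbb F_p$ with $\chi(b)=1$ span $\operatorname{Hom}(L,\mathbb F_p)$, so it suffices to lift these.

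Starting from $K_1=\ker\chi$, we construct open subgroups $K_1>K_2>\cdots$ of $L$ with
$$\langle b\rangle K_n=L,\qquad \langle b\rangle\cap K_n=\langle b^{p^n}\rangle .$$
Given $K_n$, (3.1) shows that $b^{p^n}\notin\Phi(K_n)$. Take for $K_{n+1}$ a maximal subgroup of $K_n$ not containing $b^{p^n}$.

By compactness, $L=\langle b\rangle\rtimes K$ with $K=\bigcap K_n$. The map $b^mk\mapsto m$, for $k\in K$, is a cocycle $L\to\mathbb Z_p(\theta)$ lifting $\chi$. ∎

Let $f\colon X\to P$ be an epimorphism onto a finite $p$-group, with kernel $R$. Call $f$ **bad** if some $w\in X\setminus R$ becomes central of order $p$ in $X/R^p[R,X]$. Put
$$P_0=\langle x,y\mid x^{p^2}=y^p=1,\ yxy^{-1}=x^{1+p}\rangle\quad(p\text{ odd}),\qquad P_0=Q_8\quad(p=2).$$

**Lemma 3.3.**

1. *If $P$ is cyclic and some element of order $p$ in $X^{ab}$ has non-trivial image in $P$, then $f$ is bad.*
2. *Every epimorphism onto $P_0$ is bad.*

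*Proof.* (1) Here $[R,X]=X'$, so any lift of the given element will do.

(2) Work in $X/R^p[R,X]$, where the image $\bar R$ of $R$ is central and elementary abelian. Let $x,y$ lift the standard generators of $P_0$. We show that $w=x^p$ is central of order $p$.

For odd $p$, write $yxy^{-1}=x^{1+p}r$ with $r\in\bar R$. Since $y^p$ is central, $x=y^pxy^{-p}=x^{(1+p)^p}$. Hence $x^{p^2}=1$, and $yx^py^{-1}=x^{p+p^2}r^p=x^p$.

For $p=2$, the element $x^2\in y^2\bar R$ is central. Squaring $yxy^{-1}\in x^{-1}\bar R$ gives $x^2=x^{-2}$. ∎

**Lemma 3.4.** *A 2-generated CR group $C$ is $p$-adic analytic or maps onto $P_0$. In particular, a non-abelian 2-generated locally ATF group maps onto $P_0$.*

*Proof.* We may assume $d(C)=2$. Let $\bar C=C/C^{p^2}(C')^p\gamma_3(C)$, so that $\bar C^{ab}\cong(\mathbb Z/p^2)^2$.

If $\bar C$ is abelian, the derived subgroup $D$ of $C/C^{p^2}$ satisfies $D=D^p[D,C]$, so $D=1$. Then $C$ is powerful, hence analytic.

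Otherwise $|\bar C|=p^5$. The corresponding quotient of the free group of rank two has order at most $p^5$, so it is isomorphic to $\bar C$. That quotient maps onto $P_0$.

The last assertion follows from (F3). ∎

The next lemma carries the fibre product argument over to arbitrary extensions.

**Lemma 3.5.** *Let $G$ be FI, $N$ a f.g. normal subgroup, $V$ an open subgroup of $N$, and $f\colon V\to P$ an epimorphism onto a finite $p$-group. There is an open subgroup $Q_0\le G/N$ with the following property: if $C\le Q_0$ is f.g. and $g\colon C\to P$ is an epimorphism, then neither $f$ nor $g$ is bad. If $G=N\times Q$, one may take $Q_0=Q$.*

*Proof.* Let $R=\ker f$. Since $\Phi(R)$ is open in $N$, there is an open normal subgroup $G_0$ of $G$ with $D:=G_0\cap N\le\Phi(R)$. If $G=N\times Q$, take instead $G_0=Q$ and $D=1$. Then
$$NG_0/D=N/D\times Q_0,\qquad\text{where } Q_0:=G_0/D\cong NG_0/N .$$

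Given $g\colon C\to P$ with kernel $S$, let $K\le G$ be the preimage of
$$\bar K=\{(vD,c)\in V/D\times C: f(v)=g(c)\}.$$
The group $K$ is f.g., because $R$ and $K/R\cong C$ are. Since $D\le\Phi(R)\le\Phi(K)$, the group $\Phi(K)$ is the full preimage of $\Phi(\bar K)$. Since $\bar K$ contains $R/D\times S$ and projects onto both factors,
$$\Phi(\bar K)\ \ge\ R^p[R,V]/D\ \times\ S^p[S,C].$$
If $w$ witnesses that $f$ or $g$ is bad, then a lift of $(wD,1)$ or $(1,w)$ lies outside $K$ and contradicts Lemma 3.1. ∎

## 4. Products and normal subgroups

*Proof of Theorem 2(2).* If $A\rtimes H$ is FI (strongly FI), then Proposition 3.2, with any $1\neq a\in A$, shows that $(H,\theta)$ is locally 1-smooth (1-smooth).

The converse is essentially known (cf. [QW]); here is a short proof. Extend $\theta$ trivially over $A$, and put $S=\mathbb Q_p/\mathbb Z_p(\theta)$. A subgroup $L$ is Kummerian exactly when every element of order $p$ in the abelian $p$-group $Z^1(L,S)$ is divisible by all powers of $p$. This is equivalent to divisibility of $Z^1(L,S)$. For $L\le A\rtimes H$ with image $\bar L$ in $H$, the sequence
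$$0\to Z^1(\bar L,S)\to Z^1(L,S)\to\operatorname{Hom}(L\cap A,S)\to0$$
is exact. For surjectivity, extend a homomorphism from $L\cap A$ to $A$, and then to a cocycle of $A\rtimes H$ vanishing on $H$.

The right-hand term is divisible, because $L\cap A$ is torsion-free. So $L$ is Kummerian whenever $\bar L$ is. Hence $A\rtimes H$ is (locally) 1-smooth if $H$ is, and (F1) applies. ∎

Taking $\theta$ trivial shows that the direct product of a (locally) ATF group and a torsion-free abelian group is (locally) ATF.

*Proof of Theorem 2(1).* Sufficiency follows from the preceding remark and (F1). Suppose $G_1\times G_2$ is FI (strongly FI). Applying part (2) to $\langle a\rangle\times G_1$, with $1\ne a\in G_2$, shows that $G_1$ is locally ATF (ATF). The same holds for $G_2$.

If both factors are non-abelian, Lemma 3.4 gives 2-generated subgroups $H_i\le G_i$ mapping onto $P_0$. This contradicts Lemmas 3.3(2) and 3.5 for $H_1\times H_2$. ∎

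**Proposition 4.1.** *Let $G$ be FI, and let $N\ne1$ be a f.g. normal subgroup of infinite index.*

1. *$G/N$ has an open CR subgroup. In particular, it is virtually torsion-free.*
2. *$N$ is ATF.*
3. *If $N$ is non-abelian, then $G/N$ has an open subgroup $Q_0$ in which every non-procyclic 2-generated subgroup has the form $\mathbb Z_p\rtimes\mathbb Z_p$ (possibly with trivial action).*
4. *If $N$ is non-abelian, then $C_G(N)$ is abelian.*

*Proof.* (1) Apply Lemma 3.5 to any epimorphism $N\to\mathbb Z/p$. If a f.g. subgroup $C\le Q_0$ had a direct factor $\mathbb Z/p$ in $C^{ab}$, the projection onto that factor would be bad by Lemma 3.3(1). So $Q_0$ is CR.

(2) Suppose $V$ is open in $N$ and $V^{ab}$ has an element of order $p$. This element survives in some finite cyclic quotient $P$, so $V\to P$ is bad. By (1), every open subgroup of $G/N$ contains a copy of $\mathbb Z_p$, which maps onto $P$. This contradicts Lemma 3.5.

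So all open subgroups of $N$ have torsion-free abelianization. The abelianization of any subgroup of $N$ is an inverse limit of these abelianizations, so it is torsion-free too.

(3) By (2) and Lemma 3.4, some subgroup $H\le N$ maps onto $P_0$. This map extends to the open subgroup $V=HD$, for a small enough open normal subgroup $D$ of $N$. By (1) and Lemmas 3.3(2) and 3.5, there is an open CR subgroup $Q_0\le G/N$ none of whose f.g. subgroups maps onto $P_0$. Now apply Lemma 3.4 and (F3).

(4) Let $x,y\in C_G(N)$, and fix $1\ne a\in N$. By (F2) we may replace $x,y$ by their $p^k$th powers. So we may assume that $H=\langle x,y\rangle$ maps into the subgroup $Q_0$ of (3) and does not contain $a$.

Since $H\cap N$ is central in $H$, part (3) shows that $H$ is solvable. Proposition 3.2, applied in $\langle a\rangle H$ with trivial $\theta$, shows that $H^{ab}$ is torsion-free. By (F3), $H$ is abelian. ∎

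## 5. A lemma in linear algebra

We need the following form of the Motzkin–Taussky theorem over $\mathbb F_p$:

*If every member $X$ of an $\mathbb F_p$-linear space of operators satisfies $X^p=X$, then its members commute.*

Indeed, the polynomial $(X+cY)^p-X^p-c^pY^p$ in $c$ has degree less than $p$ and vanishes on $\mathbb F_p$. So its linear coefficient $\sum_{i=0}^{p-1}X^iYX^{p-1-i}$ is zero. Taking the commutator with $X$ gives $X^pY=YX^p$, that is, $XY=YX$.

**Lemma 5.1.** *Let $E$ be a finite-dimensional $\mathbb F_p$-space, $\mathcal R\subseteq\Lambda^2E$ a subspace, and $\partial\colon\mathcal R\to E$ a linear map. Put*
$$D(u)=\{v\in E:u\wedge v\in\mathcal R\},\qquad \{u,v\}=\partial(u\wedge v)\quad\text{for } v\in D(u).$$
*Suppose that, for every $u\ne0$, the map $\{u,\cdot\}$ preserves $D(u)$, and that the induced operator $T_u$ on $D(u)/\langle u\rangle$ satisfies $T_u^p=T_u$. Then every $T_u$ is a scalar.*

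*Proof.* Each $T_u$ is diagonalizable over $\mathbb F_p$. Suppose that $b_1,b_2\in D(a)$ represent eigenvectors of $T_a$ with eigenvalues $c_1\ne c_2$. Put $\Pi_i=\langle a,b_i\rangle$ and $S=\langle a,b_1,b_2\rangle$. Each plane $\Pi_i$ is closed under the bracket.

*Step 1: the bracket is defined on $S$.* The space $D(b_1+b_2)$ contains $a$ and $b_1+b_2$. It therefore contains $\{a,b_1+b_2\}$, which is congruent to $c_1b_1+c_2b_2$ modulo $a$. So it contains $S$, and $b_1\wedge b_2\in\mathcal R$.

*Step 2: $S$ is closed under the bracket.* Let $D_1=D(a)\cap D(b_1)$, which contains $S$, and let $e\in D_1$. The bracket is defined on $\Pi_1+\langle e\rangle$. On this space consider the trilinear map
$$\tau(u,v,w)=u\wedge\{v,w\}\in\Lambda^2E/\mathcal R .$$
It vanishes when $v=w$ and, by hypothesis, when $u=v$. So it is alternating. For $u,v\in\Pi_1$ we get $\tau(u,v,e)=\tau(e,u,v)=0$, since $\{u,v\}\in\Pi_1$. Hence $\{v,e\}\in D_1$.

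Thus each $v\in\Pi_1$ induces an operator $X_v$ on $D_1/\Pi_1$. It depends linearly on $v$ and satisfies $X_v^p=X_v$. So $X_a$ and $X_{b_1}$ commute. Evaluating on $b_2$, and writing $z=\{b_1,b_2\}$, gives
$$\{a,z\}\equiv c_2z\pmod{\Pi_1}.$$
By symmetry, $\{a,z\}\equiv c_1z\pmod{\Pi_2}$. Subtracting shows that $z\in S$.

*Step 3: a contradiction.* For $v\in\Pi_1$, let $\lambda(v)$ and $\mu(v)$ be the traces of $\{v,\cdot\}$ on $\Pi_1$ and on $S/\Pi_1$. These are linear in $v$. For $v\ne0$ they are the two eigenvalues of $T_v$ on $S/\langle v\rangle$.

Since $\lambda(a)=c_1\ne c_2=\mu(a)$, we may add a multiple of $a$ to $b_1$ to arrange $\lambda(b_1)=\mu(b_1)$. Being diagonalizable, $T_{b_1}$ is then a scalar $d_1$ on $S/\langle b_1\rangle$. In the same way, arrange that $T_{b_2}$ is a scalar $d_2$ on $S/\langle b_2\rangle$.

Choose $h\in E^*$ with $h(a)=0$ and $h(b_i)=d_i$. Replace the bracket by $\{u,v\}-h(u)v+h(v)u$. This replaces $T_u$ by $T_u-h(u)$, so it preserves the hypotheses and leaves $T_a$ unchanged. Now $\{b_i,S\}\subseteq\langle b_i\rangle$, and therefore
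$$\{b_1,b_2\}=0,\qquad\{a,b_i\}=c_ib_i .$$
For $u=b_1+b_2$ we obtain $T_ua\ne0$ and $T_u^2a=0$. This contradicts $T_u^p=T_u$. ∎

## 6. Rigidity of $N\rtimes\mathbb Z_p$

**Theorem 6.1.** *Let $G=N\rtimes\langle t\rangle$ be CR, where $\langle t\rangle\cong\mathbb Z_p$ and $N$ is f.g. and non-abelian. If $t$ acts trivially on $N/\Phi(N)$, then some element of $Nt$ centralizes $N$.*

We keep these hypotheses throughout the section. By Proposition 4.1(2), the abelianization of every open subgroup of $N$ is a free $\mathbb Z_p$-module of finite rank. We write these modules additively.

**Lemma 6.2.** *Let $s\in G\setminus N$ normalize an open subgroup $W\le N$, and put $L=W^{ab}$. If $(s-1)^{p-1}L\subseteq pL$, then $(s-1)L\subseteq p^2L$.*

*Proof.* Put $\bar L=L/(s-1)L$. We have $(W\rtimes\langle s\rangle)^{ab}=\bar L\times\mathbb Z_p$, so $\bar L$ has no direct factor $\mathbb Z/p$.

Suppose first that $s\equiv1\pmod p$ on $L$. Then all elementary divisors of $s-1$ are divisible by $p$, and none equals $p$. So $s\equiv1\pmod{p^2}$.

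In general, $s^p-1\equiv(s-1)^p\equiv0\pmod p$, so $s^p\equiv1\pmod{p^2}$ by the first case. Also
$$1+s+\dots+s^{p-1}\equiv(s-1)^{p-1}\equiv0\pmod p.$$
Write this sum as $p\nu$, where $\nu\in\operatorname{End}(L)$ commutes with $s$. Then $\nu(s-1)\equiv0\pmod p$.

On $\bar L$ we have $p(\nu-1)=0$, and every element of order $p$ in $\bar L$ lies in $p\bar L$. So $\nu$ is the identity on $\bar L/p\bar L$. By Nakayama's lemma $\nu$ is surjective, hence invertible. Thus $s\equiv1\pmod p$, and the first case applies. ∎

**Lemma 6.3.** *Let $V$ be open in $N$, and let $M$ be a maximal subgroup of $V$. Suppose that $s\in Nt$ normalizes $V$ and acts trivially on $V/\Phi(V)$. Then some element of $Vs$ acts trivially on $M/\Phi(M)$.*

*Proof.* Every element of $Vs$ normalizes all maximal subgroups of $V$. By Lemma 6.2, $s\equiv1\pmod{p^2}$ on $V^{ab}$.

*Step 1: a bracket.* Put $\hat V=V/(V')^p\gamma_3(V)$ and $Y=\hat V'$. The map $w\mapsto w^{p^2}$ is an endomorphism of $\hat V$ with central image. This image meets $Y$ trivially, because $V^{ab}$ is torsion-free and $Y^p=1$.

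The map $g\mapsto[s,g]$ on $\hat V$ takes values in the central subgroup $Y\times\hat V^{p^2}$, so it is a homomorphism. Let $\delta\colon V\to Y$ be its $Y$-component.

Let $E=\operatorname{Hom}(V,\mathbb F_p)$. Identify $\Lambda^2E$ with the alternating forms on $V/\Phi(V)$ by
$$(u\wedge v)(g,h)=u(g)v(h)-u(h)v(g).$$
Composition with the commutator map identifies $Y^*$ with a subspace $\mathcal R\subseteq\Lambda^2E$. Define $\partial(\varepsilon)=\varepsilon\circ\delta$ for $\varepsilon\in Y^*$. Steps 2 and 3 verify the hypotheses of Lemma 5.1.

*Step 2: the meaning of $T_u$.* Fix $0\ne u\in E$ and $x\in V$ with $u(x)=1$. Put $W=\ker u$ and $L=W^{ab}$, and write $\bar m\in L$ for the class of $m\in W$. On $L$, the operators $x$ and $s$ commute, and $x^p=1$. The submodule
$$I=(x-1)L=V'/W'$$
is a torsion-free module over $\mathcal O=\mathbb Z_p[\zeta]$, where the primitive $p$th root of unity $\zeta$ acts as $x$. Put $\pi=\zeta-1$. For $p=2$ this means $\mathcal O=\mathbb Z_2$ and $\pi=-2$.

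The group $J=I/\pi I=V'/W'\gamma_3(V)$ is killed by $p$. It is therefore the quotient of $Y$ by the image of $W'$. So $J^*$ consists of the forms in $\mathcal R$ that vanish on $W\times W$. These are the forms $u\wedge v$ with $v\in D(u)$. Thus
$$J^*\cong D(u)/\langle u\rangle,$$
where $v$ corresponds to the functional $(x-1)\bar m\mapsto v(m)$.

For every $w\in V$ we have
$$(x-1)\overline{w^p}\in pI.\tag{6.1}$$
This is clear if $w\in W$. Otherwise $w$ generates $V/W$ and fixes $\overline{w^p}$, so the left side is zero.

For $m\in W$, write $[s,m]=cw^{p^2}$ with $c\in V'$ and $w\in V$. The image of $c$ in $Y$ is $\delta(m)$, and
$$(s-1)\bar m=\bar c+p\,\overline{w^p},\qquad \bar c\in I.\tag{6.2}$$
Applying $x-1$ and using (6.1) gives
$$(s-1)(x-1)\bar m\equiv\pi\bar c\pmod{p^2I}.$$
Since $\pi^2$ divides $p^2$, it follows that $s=1+\pi\rho$ on $I$ for some $\rho\in\operatorname{End}_{\mathcal O}(I)$. The induced operator $\bar\rho$ on $J$ sends the class of $(x-1)\bar m$ to the class of $\delta(m)$.

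Let $v\in D(u)$, and let $v'\in D(u)$ represent its image under the transpose of $\bar\rho$. For $m\in W$,
$$v'(m)=(u\wedge v)(\delta(m))=\{u,v\}(m),$$
where $u\wedge v$ is viewed in $Y^*$. So $\{u,v\}\equiv v'$ modulo $\langle u\rangle$. Hence $\{u,\cdot\}$ preserves $D(u)$, and $T_u$ is the transpose of $\bar\rho$.

*Step 3: $\bar\rho^{\,p}=\bar\rho$.* By (6.2), $(s-1)L\subseteq(x-1)L+pL$. Since $(x-1)^pL\subseteq pL$, we get $s^p\equiv1\pmod p$ on $L$. By Lemma 6.2, $s^p\equiv1\pmod{p^2}$ on $L$.

Given $m\in W$, write $(s^p-1)\bar m=p^2\ell$ with $\ell\in L$. On the torsion-free module $V^{ab}$ we have $s^p\equiv1\pmod{p^3}$, so $\ell$ maps into $pV^{ab}$. Hence $\ell\in I+\overline{w^p}$ for some $w\in V$, and (6.1) gives $(x-1)\ell\in\pi I$. Therefore
$$(s^p-1)I\subseteq p^2\pi I\subseteq p\pi^2I.$$
On the other hand, $\pi^{p-1}\equiv-p\pmod{p\pi}$, so the binomial theorem gives
$$s^p-1=(1+\pi\rho)^p-1\equiv p\pi(\rho-\rho^p)\pmod{p\pi^2}$$
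on $I$. Thus $\bar\rho^{\,p}=\bar\rho$, and so $T_u^p=T_u$.

*Step 4: correcting $s$.* Now take $u$ with $\ker u=M$. By Lemma 5.1, $\bar\rho$ is multiplication by an integer $k$. The element $s_1=x^{-k}s\in Vs$ acts on $I$ as
$$\zeta^{-k}(1+\pi\rho)\equiv1\pmod{\pi^2}.$$
Steps 1 and 2 apply to $s_1$ as well, and its operator on $J$ is zero. So in formula (6.2) for $s_1$ we always have $\bar c\in\pi I=(x-1)^2L$. Consequently
$$(s_1-1)^{p-1}L\subseteq(x-1)^{2p-2}L+pL=pL,$$
because $2p-2\ge p$. By Lemma 6.2, $s_1$ acts trivially on $L/pL=M/\Phi(M)$. ∎

*Proof of Theorem 6.1.* Refine the Frattini series of $N$ to a chain $N=V_0>V_1>\cdots$ of normal subgroups of $G$, with successive indices $p$ and trivial intersection. Starting from $s_0=t$, Lemma 6.3 gives elements $s_{i+1}\in V_is_i$ acting trivially on $V_{i+1}/\Phi(V_{i+1})$. The compact cosets $V_is_i$ are nested, so they have a common element $s\in Nt$. This element acts trivially on every $V_i/\Phi(V_i)$.

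Let $B$ be the group of elements of $N$ that act trivially on every $V_i/\Phi(V_i)$. Then $B\trianglelefteq G$ and $[s,N]\subseteq B$. If $B=1$ we are done, so assume $B\ne1$.

We claim that $B$ is abelian. Fix $V=V_i$ and $g\in B$. The group $V^{ab}/(g-1)V^{ab}$ embeds in $(V\langle g\rangle)^{ab}$, which is torsion-free because $N$ is ATF. Since $(g-1)V^{ab}\subseteq pV^{ab}$, this forces $g$ to act trivially on $V^{ab}$. It follows that $V\langle g\rangle/V'=(V\langle g\rangle)^{ab}$ is torsion-free.

So $BV/V'$ is torsion-free and has the central subgroup $V/V'$ of finite index. By Schur's theorem its derived subgroup is finite, hence trivial. Thus $B'\le\bigcap V_i=1$, as claimed.

For $n\in N$, the group $B\langle n\rangle$ is solvable and ATF, so it is abelian by (F3). Hence $B\le Z(N)$, and so $s$ fixes $N'$ pointwise. Moreover, $s$ normalizes $B\langle n\rangle$, so it acts on this group as a scalar by (F4). The scalar does not depend on $n$, because $B\ne1$. Taking $1\ne n\in N'$ shows that it equals $1$. So $s$ centralizes $N$. ∎

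## 7. Proofs of the main results

*Proof of Theorem 1.* Part (1), and the fact that $C=C_G(N)$ is abelian when $N$ is not, are in Proposition 4.1. Assume from now on that $N$ is non-abelian.

**(a) ⇒ (b).** We have $A\ne1$, because $N$ has infinite index.

**(b) ⇒ (c).** By (F4) there is a normal subgroup $\langle a\rangle\ne1$, on which $G$ acts through an orientation $\theta$. Choose an open subgroup $U$ with $a\notin U$ and $\theta(U)\subseteq1+p^2\mathbb Z_p$. By Proposition 3.2, every homomorphism from a f.g. subgroup of $U$ to $\mathbb Z/p$ lifts to $\mathbb Z/p^2$. So $U$ is CR.

**(c) ⇒ (a).** Let $U$ be an open CR subgroup, and put $N_0=N\cap U$. By (F2), $N_0$ is non-abelian and $C_G(N_0)=C$. By Proposition 4.1(1), there is an open subgroup $U_1$, with $N_0\le U_1\le U$, such that $U_1/N_0$ is torsion-free. Shrinking $U_1$, we may assume that it acts trivially on $N_0/\Phi(N_0)$.

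For each $t\in U_1\setminus N_0$, Theorem 6.1 applies to $N_0\rtimes\langle t\rangle$ and gives $t\in N_0C$. So $NC$ is open. Since $NC$ centralizes $C$, (F2) shows that $C=Z(G)$.

It remains to choose $A$. We first show that $N\cap C=Z(N)$ has finite rank. Given $1\ne z\in Z(N)$, choose an open subgroup $V\le N$ with $z\in V\setminus V'$. The transfer $N^{ab}\to V^{ab}$ sends the class of $z$ to that of $z^{|N:V|}$, which is non-trivial because $V^{ab}$ is torsion-free. So $Z(N)$ embeds in $N^{ab}$, and has finite rank $r$.

The torsion-free abelian group $C$ is a product of copies of $\mathbb Z_p$. Some projection $C\to\mathbb Z_p^r$ onto $r$ coordinates is injective on $Z(N)$, and hence maps $Z(N)$ onto an open subgroup. Let $A$ be its kernel. Then $A\cap N=1$, and $N\times A$ is open in $NC$.

**Part (3).** The group $Q_0$ of Proposition 4.1(3) is not procyclic, so it contains a subgroup $\mathbb Z_p\rtimes\mathbb Z_p$. Taking preimages gives
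$$N\trianglelefteq N_1\trianglelefteq N_2\le G,\qquad N_1/N\cong N_2/N_1\cong\mathbb Z_p .$$
By part (1), applied to $N_1\trianglelefteq N_2$, the group $N_1=N\rtimes\langle t\rangle$ is ATF, hence CR. Some power $t^{p^k}$ acts trivially on $N/\Phi(N)$. Theorem 6.1, applied to $N\rtimes\langle t^{p^k}\rangle$, gives $C\ne1$. So (b) holds. ∎

*Proof of Theorem 2(3).* A product $N\times A$ of the stated kind is ATF, so it is CR and FI. If $Q$ is procyclic and $G$ is CR, the converse follows from Proposition 4.1(2) and Theorem 6.1.

Suppose that $Q$ is not procyclic and $G$ is FI. The subgroup $Q$ is FI, so by (F2) and (F3) it is not virtually procyclic. By Theorem 1, $N$ is ATF and $Q$ is virtually abelian. By (F2), $Q$ is torsion-free abelian, of rank at least two.

For $1\ne t\in Q$, the subgroup $N\langle t\rangle$ is f.g., normal and of infinite index, so it is ATF. Theorem 6.1 gives $t\in NC_G(N)$. Thus the abelian group $C_G(N)$ maps onto the free abelian group $Q$. This map splits, and the image $A$ of a splitting satisfies $G=N\times A$. ∎

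*Proof of Corollary 3.* If $N$ is open, take $A=1$. Otherwise apply Theorem 1(2). In both cases $G$ is FI by (F1), and condition (c) holds. Indeed, if $(G,\theta)$ is 1-smooth, then the open subgroup $\theta^{-1}(1+p^2\mathbb Z_p)$ is CR. If $p=2$ and $G$ is FR, then $G$ itself is CR by (F1). ∎

## 8. Sharpness: proof of Theorem 4

Each quotient $G/\gamma_n(F)$ is torsion-free nilpotent. Hence $p$th roots in $G$ are unique. In particular, elements with commuting $p$th powers commute. Below, $H^i(U)$ denotes cohomology with coefficients in $\mathbb F_p$, and $r(U)=\dim H^2(U)$ is the minimal number of relations of $U$.

*Step 1: $r(U)<d(U)$ for every f.g. subgroup $U\ne1$.* If $U\le F$, then $U$ is free. Otherwise $U=F_1\rtimes\Gamma$, with $F_1$ free and $\Gamma\cong\mathbb Z_p$. The module $X=F_1/\Phi(F_1)$ is finitely generated over the discrete valuation ring $\mathbb F_p[[\Gamma]]$, so $\dim X^\Gamma\le\dim X_\Gamma$. The Hochschild–Serre spectral sequence gives $r(U)=\dim X^\Gamma$ and $d(U)=1+\dim X_\Gamma$.

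*Step 2: if f.g. subgroups $H,K$ normalize each other and $\Phi(H)=\Phi(K)$, then $H=K$.* Suppose $x\in K\setminus H$. Then $H$ has index $p$ in $U=H\langle x\rangle$. Put
$$\Lambda=\mathbb F_p[U/H]=\mathbb F_p[T]/(T^p),\qquad T=x-1.$$
A minimal presentation of $U$ identifies $Z^1(U,\Lambda)$ with the kernel of a $\Lambda$-linear map $\Lambda^{d(U)}\to\Lambda^{r(U)}$. By Step 1 and Smith normal form, this kernel contains a copy of $\Lambda$. So there is a cocycle $c$ with $T^{p-1}c\ne0$.

The restriction of $c$ to $H$ is a $U$-equivariant homomorphism, and it kills $\Phi(H)$. For $h\in H$, both $x^p$ and $[x,[x,h]]$ lie in $\Phi(K)=\Phi(H)$. Hence
$$T^{p-1}c(x)=c(x^p)=0,\qquad T^2c(h)=c([x,[x,h]])=0 .$$
Since $p-1\ge2$, the cocycle $T^{p-1}c$ vanishes on $x$ and on $H$, so it is zero. This is a contradiction. Thus $K\le H$, and $H=K$ by symmetry.

*Step 3: $G$ is FI.* Let $H,K$ be f.g. with $\Phi(H)=\Phi(K)=R$, and put $L=\langle H,K\rangle$. Then $R\trianglelefteq L$. If $R$ is abelian, all elements of $H\cup K$ commute, so $L$ is torsion-free abelian and $H=K$. We may therefore assume $d(R)\ge2$.

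We claim that $L/R$ is finite. Choose an open normal subgroup $L_0$ of $L$ with $L_0\cap R\le\Phi(R)$. Put $U=RL_0$ and $Q=U/R$. Then $U/\Phi(R)\cong R/\Phi(R)\times Q$, so every class in $H^1(R)$ extends to $U$.

In the Hochschild–Serre spectral sequence of $R\trianglelefteq U$, the differential $d_2$ therefore vanishes on $E_2^{0,1}$. By multiplicativity it vanishes on $E_2^{1,1}=H^1(Q)\otimes H^1(R)$. Hence
$$d(R)\,d(Q)\le r(U)<d(U)=d(R)+d(Q),$$
which forces $d(Q)\le1$.

Suppose $Q\cong\mathbb Z_p$. Then $Q$ is central in $L/R$, since $\mathbb Z_p^\times$ has no element of order $p$ for odd $p$. So the transfer $L/R\to Q$ is non-trivial. This is impossible, because $L/R$ is generated by the finite groups $H/R$ and $K/R$. The claim follows.

Now suppose $H$ is not normal in $L$. Since $L/R$ is a finite $p$-group, some $g\in L\setminus N_L(H)$ normalizes $N_L(H)$. Then $H$ and $gHg^{-1}$ are distinct normal subgroups of $N_L(H)$, both with Frattini subgroup $R$. This contradicts Step 2. So $H$ is normal in $L$, and likewise $K$. Step 2 gives $H=K$.

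*Step 4: the example.* Let $F$ be free on $y,z$, and let a generator $t$ of $\mathbb Z_p$ act by
$$tyt^{-1}=zy,\qquad tzt^{-1}=z.$$
The action on $F^{ab}$ is unipotent and of infinite order. So $G$ is FI and has infinite image in $\operatorname{Out}(F)$.

Put $H=\langle t^p,y\rangle$. Since $z^p=[t^p,y]$, we have $\Phi(\langle z\rangle)\le\Phi(H)$. Map $G$ onto the $3\times3$ unitriangular group over $\mathbb F_p$ by
$$t\mapsto1+e_{12},\qquad y\mapsto1+e_{23},\qquad z\mapsto1+e_{13}.$$
The image of $H$ is $\langle1+e_{23}\rangle$, so $z\notin H$. Thus $G$ is not FR. ∎
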